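# Homoclinic splitting at large amplitude. An asymptotic formula for the model of Gallavotti, Gentile and Mastropietro

Claude

*Autonomous unpublished manuscript*

*Abstract: We find the splitting of a rapidly forced pendulum uniformly in the amplitude, from zero up to a fixed multiple of the frequency. The exponent differs from Melnikov's, and the leading coefficient never vanishes.*

## §1. *Introduction.*

In [GGM] a second order computation is set against an estimate of [RW] for the homoclinic splitting. Here we determine the splitting of the same model to all orders, for amplitudes far beyond those for which a formula was known.

Consider

$$H=\Omega I+\frac{y^2}{2}+(\cos x-1)+\mu F(x)\cos\varphi ,\tag{1.1}$$

where $F$ is a real even trigonometric polynomial of degree $m\ge1$ with $F(0)=0$. The rescaled Thirring model of [GGM] has $F=(1-\cos x)^2$ and $\Omega=\omega/\sqrt\epsilon$.

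Follow the upper whiskers of the periodic orbit $x=y=I=0$ to their first intersection with $x=\pi$. Let $I^u(\alpha),I^s(\alpha)$ be their actions there at $\varphi=\alpha$. The *splitting* is $\Delta=I^s-I^u$. The disputed estimate is

$$|\widehat\Delta_k|\le const\; e^{-|k|\pi\Omega/2},\tag{1.2}$$

with a constant bounded by powers of the parameters. According to [GGM], the term of order $\mu^2$ of $\widehat\Delta_2$ has the larger size $e^{-\pi\Omega/2}$, in agreement with [G3].

Write $G(w)=F(\pi+iw)=g\,e^{mw}+\dots$. Using $\varphi\to\varphi+\pi$, we may assume $\mu>0$ and $g>0$. Put

$$\kappa=\frac\mu\Omega,\qquad \lambda=4^m m g\,\mu\,\Omega^{2m-2},\qquad T(\kappa)=\int_0^\infty\frac{dw}{\sqrt{2+2\cosh w+\frac12\kappa^2G'(w)^2}} .\tag{1.3}$$

Much has been learned since [GGM]. Upper bounds in coordinates adapted to the flow are proved in [Sa]. The most general asymptotic result is [BFGS], which covers bounded $\lambda$; for $m=1$ see also [T], [Ge], [OSS], [BMS]. There Melnikov's formula holds as $\lambda\to0$. For $\lambda$ of order one, the *singular case*, its coefficient is replaced by a Stokes constant, which might vanish. The range $\mu=\Omega^{-\eta}$, $0\le\eta<2m-2$, is stated in [BFGS] to be open. It includes the model of [GGM] at fixed $\mu$.

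**Theorem.** *There are $\kappa_0=\kappa_0(F)>0$ and a continuous function $\Theta_m:(0,\infty]\to(0,\infty)$, depending only on $m$, with the following property. As $\Omega\to\infty$, uniformly for $0<\mu\le\kappa_0\Omega$ and $|\mathrm{Im}\,\alpha|\le\frac14$,*

$$\Delta(\alpha)=-A\Big[\sin\alpha-2F''(\pi)\frac{\mu}{\Omega^2}\sin2\alpha+O\Big(\frac\mu{\Omega^3}+e^{-\Omega/3}\Big)\Big],\tag{1.4}$$

$$A=\Omega\,\Theta_m(\lambda)\,e^{-\Omega T(\kappa)}\,(1+o(1)).\tag{1.5}$$

*Moreover $\Theta_m(\lambda)\sim4\pi\lambda/(2m)!$ as $\lambda\to0$, and $\Theta_m(\infty)=\Theta_*/m^2$ with an absolute constant $\Theta_*>0$. For $F=1-\cos x$ one may take any $\kappa_0$ below Kapitza's stabilization threshold $\sqrt2$.*

Since $\Delta$ is odd, it has exactly two real zeros modulo $2\pi$, both simple. So the splitting is transversal at every amplitude in this range, and the lobe area is $2A(1+o(1))$.

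For the model of [GGM] we get (see §7)

$$\widehat\Delta_2\sim 8\mu\,\Omega^{-2}\,\widehat\Delta_1\qquad\text{for } e^{-\Omega/4}\le\mu\le\kappa_0\Omega .\tag{1.6}$$

Thus the full splitting, and not only one term of its series, violates (1.2). We compare only exponential rates with [GGM], whose initial points do not lie exactly on $x=\pi$.

If $\mu\Omega^2\to\infty$ and $\mu=o(\Omega^{2/5})$, in particular *at every fixed $\mu>0$*, then

$$A\sim\frac{\Theta_*}{4}\,\Omega\,\exp\Big(-\frac\pi2\Omega+c_*\,\mu^{1/3}\Omega^{2/3}\Big),\qquad c_*=\sqrt{\tfrac2\pi}\;\Gamma(\tfrac23)\Gamma(\tfrac56).\tag{1.7}$$

At fixed $\mu$, then, (1.2) fails even for $k=1$, by a stretched exponential factor. No change of coordinates can remove this factor, because the lobe area is a symplectic invariant.

Complex parametrizations, inner equations and the use of a Wronskian go back to Lazutkin [L]. That an averaged separatrix should govern large amplitudes is a natural expectation; compare [BFGS] and, for meromorphic perturbations, [GS]. Positivity of a Borel transform was used in [GeS] for the Hénon map. It was used recently in [Gu], for $m=1$ and bounded amplitudes, to study the variation of a Stokes constant. What is new here is the uniform control as several complex singularities merge, the resulting formula for unbounded $\lambda$, and the positivity of $\Theta_m$ on all of $(0,\infty]$. We do not compute $\Theta_*$ or give a rate in (1.5).

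## §2. *The averaged separatrix.*

Constants depend only on $F$ and $\kappa_0$ unless otherwise stated. Let $x_0(u)$ be the separatrix of Kapitza's averaged system:

$$\dot x_0^2=2(1-\cos x_0)-\tfrac12\kappa^2F'(x_0)^2,\qquad x_0(0)=\pi,\quad\dot x_0(0)=2 .$$

Write $x_0=\pi+iw_0$. On the imaginary $u$ axis $w_0$ is real, and it blows up at $u=\pm iT$. Put $n=4m-2$, $\vartheta=\pi/(4n)$, $\nu^2=1-\frac12\kappa^2F''(0)^2$, and

$$D_R=\{u:\ (T-|\mathrm{Im}\,u|)\cos\vartheta-\mathrm{Re}\,u\,\sin\vartheta>R/\Omega\},$$

$$d(u)=\min(1,|u-iT|,|u+iT|),\qquad \varpi(u)=e^{\frac\nu2\min(\mathrm{Re}\,u,0)} .$$

**Lemma 1.** *For $\kappa_0$ as in the theorem and $0<\kappa\le\kappa_0$, we have $T\ge1$, and $x_0$ is holomorphic in $D_0$ with*

$$|\dot x_0|\asymp\varpi^2/d,\qquad e^{|\mathrm{Im}\,x_0|}\le C/d^2,\qquad\kappa\,e^{m|\mathrm{Im}\,x_0|}\le C/d .\tag{2.1}$$

*Also $|x_0|\le C\varpi^2$ for $\mathrm{Re}\,u\le-1$.*

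*Proof.* Near $iT$ put $\rho=T+iu$, $q=e^{-w_0/2}$ and $\gamma^n=\frac12(\kappa mg)^2$. Then

$$\frac{dq}{d\rho}=\frac{1+q^2}{2}\sqrt{1+\gamma^nq^{-n}B(q^2)},$$

with $B$ holomorphic near $0$ and $B(0)=1$. The model equation $dQ/dP=\frac12\sqrt{1+Q^{-n}}$, $Q(0)=0$, is solved for $|z|>1$ by

$$Q=2^{-2/n}z(1-z^{-n})^{2/n},\qquad P=2^{1-2/n}\int_1^z(1-t^{-n})^{2/n}dt,\qquad\sqrt{1+Q^{-n}}=\frac{z^n+1}{z^n-1}.$$

Here $z\mapsto P$ is the Schwarz–Christoffel map onto the exterior of a regular $n$-gon with a vertex at $0$ (a segment if $n=2$). This exterior contains the sector $|\arg P|<\frac\pi2+\frac\pi n$. Hence $Q$ and $Q'$ are holomorphic and nonzero in that sector. Also $Q\sim cP^{1/(2m)}$ at $0$ and $Q\sim P/2$ at $\infty$. By compactness, for $|\arg P|\le\frac\pi2+3\vartheta$,

$$|Q|\asymp\max(|P|,|P|^{1/(2m)}),\qquad|Q'/Q|\asymp|P|^{-1},\qquad|1+Q^{-n}|\asymp1+|Q|^{-n}.$$

Set $q=\gamma Q(\sigma/\gamma)$. Then $d\rho/d\sigma=1+O(q^2)$ and $|q|\le C(|\sigma|+\gamma)$. So for small $|\sigma|$ and $\gamma$ the map $\sigma\mapsto\rho$ is relatively close to the identity. By Rouché's theorem it has a holomorphic inverse for $|\arg\rho|\le\frac\pi2+\vartheta$, $|\rho|\le\rho_0$, with $\rho_0$ independent of $\kappa$. There

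$$|q'/q|\asymp|\rho|^{-1},\qquad |q|\ge c|\rho|,\qquad |q|^{2m}\ge c\gamma^{2m-1}|\rho|.$$

Since $\gamma^{2m-1}\asymp\kappa$, this is (2.1). The point $-iT$ is symmetric.

At distance at least $\rho_0/2$ from $\pm iT$, write $x_0=4\arctan e^t$. Then

$$\frac{du}{dt}=\Big(1-\frac{\kappa^2F'^2}{4(1-\cos x_0)}\Big)^{-1/2}=\frac1\nu+O\big(\kappa^2e^{2\min(\mathrm{Re}\,t,0)}\big).$$

For small $\kappa$ this can be inverted, with $t=\nu u+O(\kappa^2)$, and the bounds follow from those for $4\arctan e^t$. The two continuations agree, as they do on the imaginary axis. Finally $T\to\pi/2$ as $\kappa\to0$.

If $F=1-\cos x$, then $\cot(x_0/2)=-\nu^{-1}\sinh\nu u$ and $T=\nu^{-1}\arcsin\nu\ge1$. For $0<\kappa<\sqrt2$ all poles and zeros of $\dot x_0$ are imaginary. The closest ones are the simple poles $\pm iT$. So the lemma also holds on compact subsets of $0<\kappa<\sqrt2$. ∎

## §3. *The whiskers in complex time.*

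Put $\psi=\varphi+\pi$, $r=\Omega(T+iu)$, $r_c=\Omega T$, $\partial=\partial_r$ and $\mathcal D=\partial-i\partial_\psi$. On the harmonic $e^{ik\psi}$, $\mathcal D$ acts as $\partial+k$. If $x(u,\varphi)=\pi+iw$, the curves $t\mapsto x(u+t,\varphi+\Omega t)$ are motions of (1.1) exactly when

$$\mathcal D^2w=N(w):=a(w)+b(w)\cos\psi,\qquad a=\frac{\sinh w}{\Omega^2},\quad b=\frac{\mu\,G'(w)}{\Omega^2},\tag{3.1}$$

and then $y=-\Omega\mathcal Dw$. Primes on $a,b,N,U$ denote $w$-derivatives. The averaged equation is $\partial^2w_0=U(w_0)$, where $U=a+\frac12bb'$.

Let $\ell=\Omega d$, so that $\ell\ge R$ on $D_R$. Let

$$\Lambda=\min(1,\lambda),\qquad\beta=\min(\ell^{-1},\lambda\ell^{-2m})\le\Lambda/\ell .$$

By Lemma 1, for $|w-w_0|\le1$,

$$|a^{(j)}(w)|\le C\ell^{-2},\qquad|b^{(j)}(w)|\le Cm^j\beta .$$

Also $p:=\partial w_0$ satisfies $|p|\asymp\varpi^2/\ell$, and $|\partial^jw_0|\le C_j\varpi^2\ell^{-j}$ for $j\ge1$. Both $a$ and $b$ vanish at $x=0$.

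For $f=\sum f_k(r)e^{ik\psi}$ and a weight $W_0(r)$, the notation $f=O(W_0)$ will mean $\sum_ke^{|k|}\sup_r|f_k|/W_0\le C$. Such bounds multiply. We write $\langle f\rangle=f_0$ for the average.

**Lemma 2.** *For $R$ large and $\Omega\ge\Omega_0(R)$, equation (3.1) has a solution on $D_R$ of the form*

$$w^u=W+b(W)\cos\psi+w_2+\zeta,\qquad W=w_0+\xi(r),\qquad \xi(r_c)=0,\quad\langle\zeta\rangle=0,\tag{3.2}$$

*where $w_2=-2i\,\partial[b(w_0)]\sin\psi+\frac18(bb')(w_0)\cos2\psi$, and, with constants independent of $R$,*

$$\partial^j\xi=O(\Lambda\ell^{-2-j}\varpi)\quad(j=0,1,2),\qquad\zeta,\ \mathcal D\zeta=O(\beta\ell^{-2}\varpi).\tag{3.3}$$

*Proof.* For $w$ of the form (3.2), equation (3.1) reads

$$\mathcal D^2\zeta=f:=N(w)-\langle N(w)\rangle-\mathcal D^2\big(b(W)\cos\psi+w_2\big),$$

$$(\partial^2-U'(w_0))\,\xi=\bar f:=\langle N(w)\rangle-U(w_0)-U'(w_0)\xi .$$

Suppose that $\xi$ and $\zeta$ obey their bounds in (3.3) with constants $M_1$ and $M_2$, and that $R$ is large in terms of $M_1,M_2$. The constants below are independent of $M_1,M_2$.

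We have $w-W=O(\beta\varpi)$ and $w_2+\zeta=O(\beta\varpi/\ell)$. Up to errors $O(\beta\ell^{-2}\varpi)$, Taylor's formula gives

$$\begin{aligned}N(w)-\langle N(w)\rangle&=b(W)\cos\psi+\tfrac12(bb')(w_0)\cos2\psi,\\ \mathcal D^2(b(W)\cos\psi)&=b(W)\cos\psi+2i\,\partial[b(w_0)]\sin\psi,\\ \mathcal D^2w_2&=-2i\,\partial[b(w_0)]\sin\psi+\tfrac12(bb')(w_0)\cos2\psi .\end{aligned}$$

Hence $f=O(\beta\ell^{-2}\varpi)$. Since $\langle w_2\cos\psi\rangle=\langle\cos^3\psi\rangle=0$, we also have

$$\langle N(w)\rangle=U(W)+b'(W)\langle\zeta\cos\psi\rangle+O(\beta^2\ell^{-2}\varpi).$$

Hence $\bar f=O((1+M_2)\Lambda\ell^{-4}\varpi)$.

We now invert the linear operators. From $u\in D_R$ draw the rays with directions $-1$ and $-e^{\pm i\vartheta/2}$, and the segment to $0$. By convexity they stay in $D_R$, and at distance $t$ from $u$ they satisfy $d\ge c\min(1,d(u)+t)$.

For $k\ne0$, invert $\partial+k$ by integrating from infinity along the oblique ray on which $e^{kr}$ decays. This preserves the weight $\beta\ell^{-2}\varpi$, with norm at most $C/|k|$. For the average use

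$$\xi=p\int_{r_c}^rp^{-2}\Big(\int_{-i\infty}^{r'}p\bar f\Big)dr',\tag{3.4}$$

with the inner integral along the ray of direction $-1$ and the outer one along the segment. If $\bar f=O(\ell^{-4}\varpi)$, the inner integral is $O(\ell^{-4}\varpi^3)$ and the outer one is $O(\ell^{-1}\varpi^{-1})$. Thus $\partial^j\xi=O(\ell^{-2-j}\varpi)$ for $j\le2$.

We obtain a holomorphic map $(\xi,\zeta)\mapsto(\xi,\zeta)$ whose output has constants $C(1+M_2)$ and $C$. Choose $M_2\ge2C$, then $M_1\ge2C(1+M_2)$, then $R$. The map sends the product of the two open balls into the product of the balls of half the radii. A holomorphic map of a bounded Banach domain into a subset at positive distance from its boundary has exactly one fixed point [EH]. The bound on $\mathcal D\zeta=\mathcal D^{-1}f$ follows. ∎

By uniqueness, $x^u=\pi+iw^u$ is real for real $u,\psi$. It decays exponentially, with its velocity, as $u\to-\infty$, so it parametrizes the unstable whisker. By reversibility the stable whisker is

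$$w^s=-w^u\circ\iota,\qquad\iota(r,\psi)=(2r_c-r,-\psi).$$

Combined with reality, this gives $w^s_k(r)=\overline{w^u_k(\bar r)}$.

## §4. *An analysis of the difference.*

Put

$$\delta=w^u-w^s,\qquad\eta=\partial w^u,\qquad J=\eta\,\mathcal D\delta-\delta\,\mathcal D\eta .$$

We work first on the real segment $2R\le r\le2r_c-2R$, where $\ell\asymp\ell_0:=\min(r,2r_c-r)$. Cauchy's estimates give $\eta=p\,(1+O(1/\ell))$ and $\mathcal D\eta=O(\ell^{-2})$.

The difference solves $\mathcal D^2\delta=V\delta$, with $V=\int_0^1N'(w^s+t\delta)\,dt=O(1/R)$. At the endpoints $\delta$ and $\mathcal D\delta$ are $O(\Lambda)$. Moreover $\langle\delta\rangle=W(r)+W(2r_c-r)$ vanishes at $r_c$, together with its derivative.

Integrate $(\partial+k)^2\delta_k=(V\delta)_k$ from the left end if $k>0$, from the right end if $k<0$, and from $r_c$ if $k=0$. In the weight $e^{-3\ell_0/4}$ each of these integral operators has norm at most $16$. Fix $R$ so large that the term $V\delta$ can be absorbed; constants may now depend on $R$. We get

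$$\delta,\ \mathcal D\delta,\ J=O(\Lambda e^{-3\ell_0/4}).\tag{4.1}$$

Since $\mathcal D^2\eta=N'(w^u)\eta$,

$$\mathcal DJ=\eta\,[N(w^u)-N(w^s)-N'(w^u)\delta]=O(\Lambda e^{-3\ell_0/2}).\tag{4.2}$$

The first harmonic of (4.2) gives

$$|e^{r_c}J_1(r_c)-e^rJ_1(r)|\le C\Lambda e^{-r/2},\qquad2R\le r\le r_c .\tag{4.3}$$

Integrating the other harmonics from the ends, those with $|k|\ge2$ contribute $O(\mathsf e)$ to $J(r_c,\cdot)$, where $\mathsf e=\Lambda e^{-3r_c/2}$.

Next consider the complex domain $|r-r_c|<\frac14$, $|\mathrm{Im}\,\psi|<\frac12$. Along the characteristics $(r_c+t,\psi_0-it)$, the equation for $\delta$ is a linear ODE with bounded coefficients. Hence $\delta$, and by Cauchy's estimates its derivatives, are $O(\Lambda e^{-3r_c/4})$ in this domain. So $\mathcal DJ=O(\mathsf e)$ there. From $\delta\circ\iota=\delta$ we also obtain

$$J+J\circ\iota=\partial\delta\,\mathcal D\delta-\delta\,\mathcal D\partial\delta=O(\mathsf e).$$

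Thus $J_0(r_c)$ and $J_1(r_c)+J_{-1}(r_c)$ are $O(\mathsf e)$. Since $J(r_c,\psi)$ is real for real $\psi$,

$$J=\frac A\Omega\sin\big(\psi+i(r-r_c)\big)+O(\mathsf e),\qquad A:=\Omega\,\mathrm{Re}\,\big(2iJ_1(r_c)\big).\tag{4.4}$$

We now pass to the section $x=\pi$, that is, $w=0$. Near $r_c$ we have $\beta=O(\mu/\Omega^2)$. Also $w_0(r_c)=\xi(r_c)=b(0)=0$, $p(r_c)=-2/\Omega$ and $b'(0)=-\mu\Omega^{-2}F''(\pi)$. So (3.2) gives

$$\frac{w^u}{p(r_c)}=(r-r_c)\big(1+O(\Omega^{-1})\big)-2ib'(0)\sin\psi+O(\mu\Omega^{-3}).$$

By Rouché's theorem $w^u$ has a unique zero $r^u$ near $r_c$. With $\psi=\alpha+\pi$,

$$\theta(\alpha):=\alpha+i(r^u-r_c)=\alpha-2F''(\pi)\mu\Omega^{-2}\sin\alpha+O(\mu\Omega^{-3}).\tag{4.5}$$

For real $\alpha$ this is the first crossing, because $x^u<\pi$ for $u\le-1$ and $\partial_ux^u>0$ for $|u|\le1$. The phase $\theta$ labels the orbits, and $\alpha\mapsto\theta$ is a diffeomorphism of the circle. So these orbits fill the branch.

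Up to errors $O(\Omega^C\mathsf e)$, which are quadratic in $\delta$, the zero of $w^s$ is $r^u+\delta/\eta$. To the same accuracy, the momenta on the section differ by $y^u-y^s=-\Omega J/\eta$. Both whiskers lie in $H=0$, and $\theta'=\mathcal Dw^u/\eta$. Therefore

$$\Delta=\frac{(y^u)^2-(y^s)^2}{2\Omega}=\Omega\,\theta'J+O(\Omega^C\mathsf e)=-A\,\theta'\sin\theta+O(\Omega^C\mathsf e).\tag{4.6}$$

Once (1.5) and the stated properties of $\Theta_m$ are known, $A\asymp\Omega\Lambda e^{-r_c}$. Then (4.5), (4.6) and $T\ge1$ give (1.4). It remains to study $e^{r_c}J_1(r_c)/\Lambda$.

## §5. *The inner limit.*

Take any sequence of parameters with $\Omega\to\infty$, $\kappa\le\kappa_0$ and $\lambda\to\lambda_0\in[0,\infty]$. Subtract from $w$ the constant

$$\log(4\Omega^2)\quad\text{if }\lambda_0<\infty,\qquad\quad\frac1m\log\frac{\sqrt2\,\Omega^2}{m^2g\mu}\quad\text{if }\lambda_0=\infty .$$

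This constant tends to $+\infty$. Hence (3.1) converges to the *inner equation*

$$\mathcal D^2w=a_*e^w+b_*e^{mw}\cos\psi,\tag{5.1}$$

with $(a_*,b_*)=(2,\lambda_0)$ in the first case and $(0,\sqrt2/m)$ in the second. The domain $D_R$ becomes the half-plane $\mathrm{Re}(re^{i\vartheta})>R$, with $\ell=|r|$ and $\varpi=1$.

By quadrature for real $r$, and then by Vitali's theorem, $w_0$ converges to the solution $w_*$ of $(\partial w)^2=2a_*e^w+\frac12b_*^2e^{2mw}$ that blows up at $r=0$. It inherits the bounds of §3. If $\lambda_0=\infty$, then $mw_*=-\log r$. Otherwise $q=e^{-w_*/2}$ solves $\partial q=(1+\lambda_0^2q^{-n}/8)^{1/2}$. So there is a real $r_0$ with

$$w_*=-2\log(r+r_0)+O(r^{-2}),$$

where the remainder is holomorphic at infinity.

*The case $\lambda_0>0$.* By Montel's theorem a subsequence of the $w^u$ converges to a solution of (5.1). The limit has the form (3.2), with $w_*$ in place of $w_0$, without the condition at $r_c$, and with

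$$\partial^j\xi=O(|r|^{-2-j})\quad(j\le2),\qquad\zeta=O(|r|^{-3}).\tag{5.2}$$

*Only one solution satisfies (5.2).* Indeed, the proof of Lemma 2 applies with $\beta=1/|r|$, $\Lambda=1$, and $-i\infty$ in place of $r_c$ in (3.4). The homogeneous solutions are combinations of $e^{-kr}$ and $re^{-kr}$ for $k\ne0$, and of $p$ and $p\int p^{-2}$ for $k=0$. No nonzero one obeys (5.2) in the half-plane. So any solution satisfying (5.2) is a fixed point. For large $M_1,M_2,R$, two such solutions lie in the same product of balls, and therefore coincide.

Consequently $w^u$, $w^s$ and $J$ converge along the whole sequence. We keep the same letters for the limits, which satisfy (4.1) and (4.2) with $\ell_0=r$. Integrating (4.2) harmonic by harmonic, we find a constant $K$ such that

$$J=Ke^{i\psi-r}+O(e^{-3r/2}),\qquad r\to+\infty .\tag{5.3}$$

By (4.3), $e^{r_c}J_1(r_c)\to K$ along the sequence. We define $\Theta_m(\lambda_0)=2iK$.

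For $\lambda_0=\infty$, the equation satisfied by $mw$ does not involve $m$. Since $J$ is quadratic in $w$, this gives $\Theta_m(\infty)=\Theta_*/m^2$.

*The case $\lambda_0=0$.* Now $p\to-2/r$. A subsequence of $(w^u-w_0)/\lambda$ converges to a solution $v=O(1/|r|)$ of $\mathcal D^2v=2r^{-2}v+r^{-2m}\cos\psi$. Its first harmonic satisfies

$$\partial\big[e^r\big(p(\partial+1)v_1-v_1\partial p\big)\big]=-e^rr^{-2m-1}.$$

The bracket vanishes as $\mathrm{Re}\,r\to-\infty$, below the real axis for the unstable whisker and above it for the stable one. By Hankel's formula the two brackets differ by $-2\pi i/(2m)!$. With (4.3) this gives

$$2i\,e^{r_c}J_1(r_c)/\lambda\to4\pi/(2m)!\,.$$

So $2ie^{r_c}J_1(r_c)/\Lambda$ converges along every such sequence, to a limit that depends only on $m$ and $\lambda_0$. Each finite positive value of $\lambda$ is attained for all large $\Omega$. A diagonal argument therefore shows that the limit is continuous on $[0,\infty]$. By compactness the convergence is uniform.

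The theorem now follows if $2iK>0$ for every $\lambda_0\in(0,\infty]$.

## §6. *A positivity argument.*

If $\lambda_0<\infty$, rename $r+r_0$ as $r$ and put $w=-2\log r+v$. If $\lambda_0=\infty$, replace $mw$ by $w$ and put $w=-\log r+v$. These changes multiply $K$ by a positive number. Equation (5.1) becomes, respectively,

$$\mathcal D^2v=2r^{-2}(e^v-1)+\lambda_0r^{-2m}e^{mv}\cos\psi,\tag{6.1}$$

$$\mathcal D^2v=\sqrt2\,r^{-1}e^v\cos\psi-r^{-2}.\tag{6.2}$$

Constants may now depend on $\lambda_0$.

**Lemma 3.** *The limits $v^u,v^s$ are Laplace integrals $v_k=\int\hat v_k(s)e^{-rs}ds$ along the rays $\arg s=\vartheta$ and $\arg s=-\vartheta$, respectively. The functions $\hat v_k$ are the same for both, and are holomorphic in $\{\mathrm{Re}\,s>0\}\setminus[1,\infty)$. Moreover*

$$\hat v_1(s)\ge c\,(1-s)^{-2},\qquad\tfrac12<s<1,\quad c>0 .\tag{6.3}$$

*Proof.* In the Borel variable $s$, the power $r^{-j}$ becomes $s^{j-1}/(j-1)!$ and products become convolutions. We use three linear operators.

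- $\mathcal S$ removes the average and applies $\mathcal D^{-2}$. It multiplies $\hat f_k$ by $(k-s)^{-2}$.
- $\mathcal M$ multiplies $\hat f$ by $\frac12[(1-s)^{-2}+(1+s)^{-2}]-1=s^2(3-s^2)/(1-s^2)^2$.
- $\mathcal G=(\partial^2-2r^{-2})^{-1}$ acts on functions with $\hat f=O(s^3)$ by

$$\widehat{\mathcal Gf}(s)=\frac{\hat f(s)}{s^2}+\frac23\int_0^s\Big(\frac1{t^3}-\frac1{s^3}\Big)\hat f(t)\,dt .$$

The last formula is checked on powers: $\mathcal Gr^{-j-2}=r^{-j}/((j-1)(j+2))$. These operators, and products, all preserve the property that every $\hat f_k$ is nonnegative on $(0,1)$.

Split $v=\bar v+\tilde v$, with $\bar v=\langle v\rangle$. Equation (6.1) becomes

$$\begin{aligned}\tilde v&=\mathcal S\big[2r^{-2}(e^v-1)+\lambda_0r^{-2m}e^{mv}\cos\psi\big],\\ \bar v&=\mathcal G\big[2r^{-2}\langle e^v-1-v\rangle+\lambda_0r^{-2m}e^{m\bar v}\langle(e^{m\tilde v}-1)\cos\psi\rangle\big].\end{aligned}$$

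For (6.2) put $E=\sqrt2\,r^{-1}e^{\bar v}$. Substitute the equation for $\tilde v$ into the term $\langle\tilde v\cos\psi\rangle$ of the averaged equation, using $\langle\cos\psi\,\mathcal S(E\cos\psi)\rangle=\frac12(E+\mathcal ME)$. The negative term $-r^{-2}$ then cancels, and we get

$$\begin{aligned}\tilde v&=\mathcal S[Ee^{\tilde v}\cos\psi],\\ \bar v&=\mathcal G\Big[r^{-2}(e^{2\bar v}-1-2\bar v)+\tfrac12E\,\mathcal ME\\&\qquad+E\big\langle\cos\psi\,\big(e^{\tilde v}-1-\tilde v+\mathcal S[E(e^{\tilde v}-1)\cos\psi]\big)\big\rangle\Big].\end{aligned}$$

When the exponentials are expanded, *all coefficients in both systems are nonnegative*.

Assign order $1$ to $r^{-1}$, and let $\mathcal S,\mathcal M,\mathcal G$ change the order by $0,+2,-2$. Seek $v=\sum_{j\ge1}v^{(j)}$, with $v^{(j)}$ of order $j$. Then $\tilde v^{(j)}$ is determined by terms of lower order, and $\bar v^{(j)}$ by these and $\tilde v^{(j)}$.

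For (6.1) the series starts at order $2$. For (6.2), induction shows that $v^{(j)}$ contains only harmonics $k\equiv j$ mod $2$. In both cases $\mathcal G$ therefore acts only on terms of order at least $4$, and $\bar v^{(1)}=0$. Each $\hat v^{(j)}_k$ is holomorphic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$, and is nonnegative on $(0,1)$.

To prove convergence, fix $s_0\in(0,1)$ and consider the star-shaped set

$$\Sigma=\{\mathrm{Re}\,s\ge0\}\setminus\{|\arg(s-s_0)|<\vartheta/2\}.$$

Say that a term $f$ of order $j$ has *size* at most $\sum_k e^{|k|}c_k$ if $|\hat f_k(s)|\le c_k|s|^{j-1}/(j-1)!$ on $\Sigma$. Sizes are submultiplicative, and $\mathcal S$ multiplies them by at most $C=C(s_0)$.

On a term of order $i$, $\mathcal M$ multiplies the size by at most $Ci(i+1)$. When it produces a term of order $j$, $\mathcal G$ divides the size by $(j-1)(j+2)$. In $\mathcal G[E\mathcal ME]$ we have $j\ge i+1$, so the second factor compensates the first.

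Hence, in both cases, the generating series in $\tau$ of the sizes of $\tilde v^{(j)}$ and $\bar v^{(j)}$ are majorized by the solutions $X,Y$ of

$$X=\tau\mathcal E,\qquad Y=(\tau+X+X^2/\tau+Y^2)\,\mathcal E,\qquad\mathcal E=\frac{Ce^{C(X+Y)}}{1-\tau}.$$

In the unknowns $X/\tau$ and $Y$, the implicit function theorem applies at $\tau=0$, $X/\tau=C$, $Y=0$. So the sizes are at most $C^j$. The series for $\hat v$ converges locally uniformly and is bounded by $Ce^{C|s|}$ on $\Sigma$.

The Laplace integral along $\arg s=\vartheta$ therefore solves (6.1) or (6.2) in a half-plane. Rotating the ray by $\pm\vartheta/2$ gives $\tilde v=O(|r|^{-1})$ and $\partial^j\bar v=O(|r|^{-2-j})$ throughout that half-plane.

Write this solution in the form (3.2). At first $\zeta=O(|r|^{-1})$. But $\zeta=\mathcal Sf$, and the expansions in Lemma 2 give $f=O(|r|^{-3})+O(|r|^{-1})\zeta$. Using this twice yields $\zeta=O(|r|^{-3})$. Thus (5.2) holds, and by uniqueness the solution is $v^u$. Conjugation gives $v^s$.

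Finally, on $(0,1)$ the function $\hat v_1$ is at least its term of lowest order. This term is

$$\frac{\lambda_0\,s^{2m-1}}{2(2m-1)!\,(1-s)^2}\qquad\text{or}\qquad\frac1{\sqrt2\,(1-s)^2},$$

which proves (6.3). ∎

We now compare (6.3) with (5.3). For large real $r$ we have $\eta=-\frac{\sigma_0}r(1+O(1/r))$, with $\sigma_0=2$ or $1$. The function $h=\delta/\eta$ decays exponentially and solves $\mathcal Dh=J/\eta^2$. Insert (5.3), and integrate the harmonics $k\ge1$ from the left and the others from $+\infty$. This gives

$$h=\frac{K}{3\sigma_0^2}\,r^3e^{i\psi-r}+O\big((|K|r^2+1)e^{-r}\big),$$

and hence

$$\delta_1=-\frac K{3\sigma_0}\,r^2e^{-r}+O\big((|K|r+r^{-1})e^{-r}\big).\tag{6.4}$$

By Lemma 3, $\delta_1=\int_\Gamma\hat v_1(t)e^{-rt}dt$, where $\Gamma$ comes in along $\arg t=-\vartheta$ and goes out along $\arg t=\vartheta$. Given $s\in(\frac12,1)$, replace the part of $\Gamma$ in $|t|\le2$ by the broken line through $(1+s)/2$. On the new contour $\Gamma_s$ we have $\mathrm{Re}\,t>s$. For a fixed large $R'$, Fubini's theorem and the residue theorem give

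$$\int_{R'}^\infty e^{rs}\delta_1(r)\,dr=\int_{\Gamma_s}\hat v_1(t)\frac{e^{R'(s-t)}}{t-s}\,dt=2\pi i\,\hat v_1(s)+O(1).$$

The $O(1)$ term is the integral over $\Gamma$, which stays bounded as $s\to1$. With (6.4), as $s\to1^-$,

$$\hat v_1(s)=\frac{2iK}{6\pi\sigma_0}\,(1-s)^{-3}+O\big(|K|(1-s)^{-2}+|\log(1-s)|\big).$$

If $K=0$, this contradicts (6.3). So $K\ne0$, and (6.3) then forces $2iK>0$. The theorem is proved. ∎

## §7. *Two examples.*

For $F=(1-\cos x)^2$ we have $g=\frac14$, $\lambda=8\mu\Omega^2$ and $F''(\pi)=-4$. So (1.6) follows from (1.4). The substitution $\cosh(w/2)=1/\sin t$ turns (1.3) into

$$T=\int_0^{\pi/2}\Big(1+8\kappa^2\,\frac{\cos^2t}{\sin^6t}\Big)^{-1/2}dt .$$

Now $\cos^2t/\sin^6t=t^{-6}(1+O(t^4))$. Replacing this ratio by $t^{-6}$ costs $O\big(\int_0^\infty t^4\min(1,\kappa^2t^{-6})\,dt\big)=O(\kappa^{5/3})$. Evaluating a beta integral,

$$\frac\pi2-T=\int_0^\infty\big[1-(1+8\kappa^2t^{-6})^{-1/2}\big]dt+O(\kappa^{5/3})=c_*\kappa^{1/3}+O(\kappa^{5/3}).$$

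This proves (1.7). In the perturbative regime of [GGM], where $\mu\Omega^2\to0$ and $\mu\ge e^{-\Omega/4}$, we get

$$|\widehat\Delta_2|\sim\tfrac{16\pi}3\,\mu^2\,\Omega\,e^{-\pi\Omega/2}.$$

For the pendulum with a vibrating suspension point, $F=1-\cos x$, we have $\lambda=2\mu$ and

$$T=\nu^{-1}\arcsin\nu=\frac\pi2-\frac\kappa{\sqrt2}+O(\kappa^2).$$

At fixed $\mu$, the coefficient of $\Omega e^{-\pi\Omega/2}$ in $A$ is therefore $\Theta_1(2\mu)\,e^{\mu/\sqrt2}$. Up to normalization this is the coefficient studied in [T] and [Ge]. It is positive for every $\mu>0$, and it is asymptotic to $\Theta_*e^{\mu/\sqrt2}$ as $\mu\to\infty$.
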